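\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}

\newcommand{\ddbar}{i\partial\overline{\partial}}
\newcommand{\dbar}{\overline{\partial}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\hb}{\overline{\mathfrak{h}}}
\newcommand{\tb}{\overline{\mathfrak{t}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}

\title{Blowing up extremal K\"ahler manifolds using the K-energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of Sz\'ekelyhidi's theorem on the existence of
  extremal metrics on the blowup of an extremal K\"ahler manifold at a
  point, in dimension greater than 2. The metric is found by minimizing
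  the modified K-energy over a finite dimensional family. This needs
  only the crudest approximate solution, and no expansion of the
  obstruction to gluing.
\end{abstract}
\maketitle

\section{Introduction}
Let $M$ be a compact complex manifold of dimension $m$, and let $\omega$
be a K\"ahler metric which is extremal in the sense of
Calabi~\cite{Cal82}, so that its scalar curvature $\s=\s(\omega)$ has
holomorphic gradient. Write $\pi:\Bl_pM\to M$ for the blowup at a point
$p$, and $E$ for the exceptional divisor. The problem of finding extremal
metrics on $\Bl_pM$ for which $E$ is small goes back to
Arezzo-Pacard~\cite{AP06,AP09} and Arezzo-Pacard-Singer~\cite{APS11}. In
the presence of holomorphic vector fields the answer depends on $p$.

To describe the relevant condition, let $G$ be the Hamiltonian isometry
group of $\omega$, with complexification $G^c$. We regard its Lie algebra
$\mathfrak{g}$ as a space of Hamiltonian functions with zero mean, equipped
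with the inner product of $L^2(\omega^m)$. The moment map
$\mu:M\to\mathfrak{g}$ and its Laplacian are then given by
\[ \langle\mu(q),h\rangle=h(q),\qquad
   \langle\Delta\mu(q),h\rangle=\Delta h(q)
   \qquad\text{for }h\in\mathfrak{g}. \]
If $\rho$ denotes the Ricci form, then $\mu+\delta\Delta\mu$ is a moment
map for $\omega-\delta\rho$. Our purpose is to give a new proof of the
following result of Sz\'ekelyhidi~\cite[Theorem 1]{Sze15}.

\begin{thm}\label{thm:main}
  Let $(M,\omega)$ be a compact extremal K\"ahler manifold of dimension
  $m>2$. Then the following holds for some $\delta_0>0$ depending only on
  $(M,\omega)$. Let $p$ be a zero of $\nabla\s$, and assume that there are
  $\delta\in(0,\delta_0)$ and $q\in G^c\cdot p$ for which $q$ is a zero
  of the vector field generated by $\mu(q)+\delta\Delta\mu(q)$. Then for
  every sufficiently small $\epsilon>0$ the class
  \[ \pi^*[\omega]-\epsilon^2[E] \]
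  on $\Bl_pM$ contains an extremal metric.
\end{thm}

The gluing method solves the extremal metric equation on $\Bl_qM$ up to a
finite dimensional obstruction $f_q$, and one must then move $q$ in the
orbit of $p$ until the obstruction vanishes. The leading term of $f_q$ was
found in \cite{Sze12}, and it gives the analogue of
Theorem~\ref{thm:main} with $\delta=0$. Most of the work in \cite{Sze15}
goes into finding the next term, by successive improvements of the
approximate solution, after which a degree argument applies.

The work closest to ours is that of Dervan-Sektnan~\cite{DS21}. They showed
that one can replace the higher order expansion by exact formulas for
Futaki invariants, by treating all the blowups as one family and viewing
the scalar curvature as a moment map for the Weil-Petersson form on the
base. This form is not known to be positive, and they use a refined
expansion of the scalar curvature to replace it by a K\"ahler form. They
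then pass through relative K-stability to reach a condition on $p$. Their
results go beyond Theorem~\ref{thm:main}, giving a sharp criterion which
includes $m=2$, and we do not reprove those here. A pluripotential approach
is due to Boucksom-Jonsson-Trusiani~\cite{BJT24}, but it requires $p$ to be
fixed by a maximal torus of $G$.

In the proof below we never compute any term of $f_q$. Instead we evaluate
the modified K-energy on the solutions of the obstructed equation, and look
for a minimum of the resulting function on a finite dimensional space. The
obstruction vanishes at a critical point. The reason for preferring the
energy to its derivative is that properness survives any bounded error,
\emph{however the bound depends on $\epsilon$}. The correction coming from
the gluing theorem changes the energy by such an error, so we can discard
it. What remains is the energy of an explicit metric which is rotationally
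symmetric near $E$, and here $\mu$ and $\Delta\mu$ appear as the boundary
terms of an integral in one variable. No convexity of the reduced energy is
needed, so the question of positivity does not arise.

Variational reductions of this kind are standard for semilinear equations
(see Ambrosetti-Malchiodi~\cite{AM06}), and the idea of comparing the
K-energy along an orbit with a Kempf-Ness function goes back to
Tian~\cite{Tian97}. Besides standard elliptic theory, we will quote only the
basic properties of the Kempf-Ness function and of the K-energy, as stated
in Sections~\ref{sec:finitedim} and~\ref{sec:prelim}.

In Section~\ref{sec:finitedim} we choose $\delta_0$ and turn the hypothesis
on $p$ into a growth estimate for Kempf-Ness functions.
Section~\ref{sec:gluing} contains the gluing construction, with
Theorem~\ref{thm:main} deduced in Section~\ref{sec:equation}. The energy
calculation is in Section~\ref{sec:energy}.

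\section{Relative stability}\label{sec:finitedim}
Our conventions are $\omega=i\omega_{j\bar k}\,dz^j\wedge d\bar z^k$,
$\Delta=\omega^{j\bar k}\partial_j\partial_{\bar k}$ and
$\s=-\Delta\log\det(\omega_{j\bar k})$. With $\D=\dbar\nabla^{1,0}$, the
space $\mathfrak{g}$ consists of the real functions $h$ of mean zero with
$\D h=0$. Let $V_h=\mathrm{Re}\,\nabla^{1,0}h$, and denote its flow by
$e^{ith}\in G^c$. Then $\mathcal{L}_{V_h}\omega=\ddbar h$, and the stabilizer
of $q$ is $\mathfrak{g}_q=\{h\,:\,dh(q)=0\}$.

The constant $\delta_0$ comes from the following variant of the fact that
$|\mu|^2$ has finitely many critical values (see Kirwan~\cite{Kir84}).

\begin{lem}\label{lem:finite}
  The function $\lambda(q)=|\pr_{\mathfrak{g}_q}\mu(q)|^2$ takes finitely
  many values on $M$.
\end{lem}
\begin{proof}
  The function is $G$-invariant, and by compactness only finitely many
  stabilizers $\mathfrak{l}$ occur up to conjugacy. The common zeros of the
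  vector fields in $\mathfrak{l}$ form a compact submanifold, on which
  $\pr_{\mathfrak{l}}\mu$ is locally constant.
\end{proof}

Fix $\delta_0>0$ so small that $\omega-\delta_0\rho$ is K\"ahler, and that
distinct values of $\lambda$ differ by more than
$\delta_0^2\max_M|\Delta\mu|^2$. Suppose that $p,q,\delta$ are as in
Theorem~\ref{thm:main}. Since $G^c$ preserves the class $[\omega]$ and the
vector field $\nabla\s$, we may replace $p$ by $q$. So from now on
$\mu(p)+\delta\Delta\mu(p)\in\mathfrak{g}_p$.

As in \cite{Sze07,Sze12} we work relative to a maximal torus $T\subset G_p$.
Let $H$ be the identity component of its centralizer in $G$, and decompose
$\mathfrak{h}=\mathfrak{t}\oplus\mathfrak{k}$ orthogonally. Write $\tb,\hb$
for the spaces obtained by adding the constants to $\mathfrak{t},\mathfrak{h}$.
Let $N$ be the component through $p$ of the fixed locus of $T$. It is a
compact complex submanifold preserved by $H^c$. The functions in $\tb$ are
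constant on $N$, and by equivariance $\mu$ and $\Delta\mu$ map $N$ into
$\mathfrak{h}$. The maximality of $T$ means that
$\mathfrak{h}\cap\mathfrak{g}_p=\mathfrak{t}$, and so
\begin{equation}\label{eq:int}
  \s\in\tb,\qquad \mu(p)+\delta\Delta\mu(p)\in\mathfrak{t},\qquad
  \pr_{\mathfrak{g}_p}\mu(p)\in\mathfrak{t}.
\end{equation}

We apply the following standard facts (see
\cite[Chapter 4 and Appendix C]{GRS21}) to the action of the compact group
$H/T$ on $N$. The coset space $Y=HT^c\backslash H^c$ is a complete
Riemannian manifold, whose geodesics are the curves $t\mapsto[e^{ith}g]$
with $h\in\mathfrak{k}$, of speed $|h|$. For $\beta\in[0,\delta_0]$ the
moment map $\pr_{\mathfrak{k}}(\mu+\beta\Delta\mu)$ has a Kempf-Ness
function $\Psi_\beta:Y\to\mathbf{R}$, characterized by $\Psi_\beta(1)=0$ and
\begin{equation}\label{eq:KN}
  \frac{d}{dt}\Psi_\beta(e^{ith}g)=(h+\beta\Delta h)(e^{ith}g\cdot p)
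  \qquad\text{for }h\in\mathfrak{k}.
\end{equation}
It is convex, since up to a positive constant the second derivative is the
squared length of $V_h$ at $e^{ith}g\cdot p$ with respect to
$\omega-\beta\rho$. Let $\mathbf{d}:Y\to\mathbf{R}$ be the distance from $[1]$.

\begin{prop}\label{prop:growth}
  There is a $c_0>0$ such that for each $\beta\in(0,\delta]$ the function
  $\Psi_\beta-c_0\beta\,\mathbf{d}$ is bounded below on $Y$.
\end{prop}
\begin{proof}
  By \eqref{eq:int} the convex function $\Psi_\delta$ has a critical point
  at $[1]$. Its Hessian there is positive definite because
  $\mathfrak{k}\cap\mathfrak{g}_p=0$. Therefore
  $\Psi_\delta\geqslant c\,\mathbf{d}-C$ for some $c>0$.

  Next, let $q_0$ minimize $|\pr_{\mathfrak{k}}\mu|^2$ on the compact
  invariant set $\overline{H^c\cdot p}\subset N$, and put
  $h=\pr_{\mathfrak{k}}\mu(q_0)$. Differentiating along $V_h$ gives
  $V_hh(q_0)=0$, so $h\in\mathfrak{g}_{q_0}$ and hence
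  $\mu(q_0)\in\mathfrak{g}_{q_0}$. Using \eqref{eq:int} and the fact that
  $\pr_{\mathfrak{t}}\mu$ is constant on $N$, we get
  \[ \lambda(q_0)-\lambda(p)=|h|^2\leqslant|\pr_{\mathfrak{k}}\mu(p)|^2
     \leqslant\delta^2|\Delta\mu(p)|^2. \]
  Our choice of $\delta_0$ forces $h=0$. By \eqref{eq:KN}, for every
  $\gamma>0$ there is then a point of $Y$ where $|\nabla\Psi_0|<\gamma$.
  Convexity along the geodesics from that point gives
  $\Psi_0\geqslant-\gamma\,\mathbf{d}-C_\gamma$. Since
  \[ \Psi_\beta=\Big(1-\frac{\beta}{\delta}\Big)\Psi_0
     +\frac{\beta}{\delta}\Psi_\delta, \]
  the result follows with $c_0=c/(2\delta)$, on taking $\gamma=c_0\beta$.
\end{proof}

\section{The gluing theorem}\label{sec:gluing}
We will work on $\Bl_qM$ for all $q\in N$ at once. Throughout, $\epsilon$ is
small, and constants, including those implicit in $O(\cdot)$, are independent
of $q$ and $\epsilon$. The exception is that constants written $C_\epsilon$
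may depend on $\epsilon$.

\subsection{Preliminary discussion}\label{sec:prelim}
Let $\mathcal{H}_q$ be the set of smooth $T$-invariant functions $\phi$ on
$M\setminus\{q\}$ such that $\phi-\epsilon^2\log|z|^2$ extends smoothly across
$E$, and $\omega_\phi=\omega+\ddbar\phi$ extends to a K\"ahler metric on
$\Bl_qM$. Here $z$ is any holomorphic chart centered at $q$. These metrics
lie in the class $\pi^*[\omega]-2\pi\epsilon^2[E]$, which is the class in
Theorem~\ref{thm:main} up to rescaling $\epsilon$. For $h\in\tb$ the function
\[ h_\phi=h+V_h\phi \]
is smooth on $\Bl_qM$, and its gradient with respect to $\omega_\phi$ is the
holomorphic lift of $\nabla h$.

We need two classical facts. The first, from Futaki-Mabuchi~\cite{FM95}, is
that the projection of the scalar curvature to these functions does not
depend on the metric. That is, there is a unique $\xi\in\tb$, depending on
$\epsilon$, such that the top degree form
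\[ S(\phi)=\big(\xi_\phi-\s(\omega_\phi)\big)\,\omega_\phi^m \]
satisfies
\begin{equation}\label{eq:FM}
  \int_{\Bl_pM}h_\phi\,S(\phi)=0\qquad\text{for all }h\in\tb,\
  \phi\in\mathcal{H}_p.
\end{equation}
With this same $\xi$ we define $S(\phi)$ for $\phi\in\mathcal{H}_q$, and also
for smooth $T$-invariant K\"ahler potentials on $M$. If $S(\phi)=0$, then
$\omega_\phi$ is extremal.

The second fact (see \cite{Mab86,Guan99,Mab01}) holds for any element of
$\tb$ in place of $\xi$, and says that the $1$-form
$\dot\phi\mapsto\int\dot\phi\,S(\phi)$ on invariant K\"ahler potentials is
exact. We write $\M$ for a primitive on $\mathcal{H}_p$, and $\M_0$ for a
primitive on the smooth invariant potentials on $M$. The functional $\M$ is
the modified K-energy.

For $g\in H^c$ write $g^*\omega=\omega+\ddbar\tau_g$ with $\tau_g(p)=0$, and set
\[ \phi^g=\tau_g+g^*\phi. \]
Since $g$ lifts to a biholomorphism $\Bl_pM\to\Bl_{gp}M$, this maps
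$\mathcal{H}_{gp}$ to $\mathcal{H}_p$. For $h\in\tb$ we have
$h_{\tau_g}=g^*h$, because both are Hamiltonians of the same vector field
with respect to $g^*\omega$, and they agree at $p$. It follows that
$h_{\phi^g}=g^*h_\phi$ and
\begin{equation}\label{eq:natural}
  S(\phi^g)=g^*S(\phi).
\end{equation}
By \eqref{eq:FM}, adding a constant to $\phi$ does not change $\M(\phi)$.
Along a path $g_t=e^{ith}g$ we may therefore adjust the $\tau_{g_t}$ by
constants, and we will always do so in such a way that
\begin{equation}\label{eq:taudot}
  \frac{d}{dt}\tau_{g_t}=g_t^*h.
\end{equation}
In particular \eqref{eq:FM} also shows that $\M(\phi^g)=\M(\phi)$ for
$g\in T^c$.

\subsection{Rotationally symmetric metrics}\label{sec:BS}
We recall the momentum description (see Hwang-Singer~\cite{HS02}) of a metric
$\ddbar F(x)$ on $\mathbf{C}^m\setminus\{0\}$, where $x=|z|^2$. Put
\[ y=xF'(x),\qquad \theta(y)=x\frac{dy}{dx},\qquad
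   \Theta(y)=y^m-y^{m-1}\theta(y). \]
The determinant of the metric is $(y/x)^{m-1}dy/dx=y^{m-1}\theta/x^m$. Thus
the map $z\mapsto F'(x)^{1/2}z$ takes $(\ddbar F)^m$ to the Euclidean form
$(\ddbar|z|^2)^m$, and $y$ pushes $(\ddbar F)^m$ forward to
$(2\pi)^mmy^{m-1}dy$. The Laplacian of a function $u(y)$ is
$y^{1-m}(y^{m-1}\theta u')'$. Applying this to the logarithm of the
determinant we find
\begin{equation}\label{eq:radial}
  \s(\ddbar F)=y^{1-m}\,\Theta''(y).
\end{equation}

The scalar flat Burns-Simanca metric $\eta$ (see \cite{Sim91}) is given by
$\Theta=(m-1)y-(m-2)$ on $y>1$, with $\log x=\int dy/\theta$. Here $\theta>0$
for $y>1$, while $\theta(1)=0$ and $\theta'(1)=1$. So near $x=0$ the function
$F-\log x$ is analytic with positive derivative, and $\eta$ is a K\"ahler
metric on $\Bl_0\mathbf{C}^m$. At infinity $1/\theta=1/y+O(y^{-m})$, so for a
suitable constant of integration $F'=1+O(x^{1-m})$ is analytic in $1/x$.
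As $m>2$, we can write
\[ \eta=\ddbar\big(x+\psi(x)\big),\qquad
   \psi^{(k)}(x)=O(x^{2-m-k})\ \text{ as }x\to\infty,\text{ for all }
   k\geqslant0. \]

\subsection{The approximate solution}\label{sec:approx}
We first choose normal coordinates at all points simultaneously.

\begin{lem}\label{lem:charts}
  For each $q\in M$ there is a holomorphic chart $z_q$ centered at $q$, onto
  a ball of fixed radius in $T_qM$, and a function $\nu_q=O(|z_q|^4)$, with
  $\omega=\ddbar(|z_q|^2+\nu_q)$. Both can be chosen to depend smoothly and
  $H$-equivariantly on $q$.
\end{lem}
\begin{proof}
  Consider holomorphic maps $z_q$ to $T_qM$, defined near $q$, with
  $z_q(q)=0$, $dz_q(q)=\mathrm{id}$ and $\nabla dz_q(q)=0$. Locally in $q$,
  a smooth family of these is given by quadratic polynomials in a fixed
  chart. The conditions are convex, so we can patch these families using a
  partition of unity in $q$, and then average over $H$. By compactness the
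  resulting maps are charts on balls of a uniform size, and in them the first
  derivatives of $\omega_{j\bar k}$ vanish at $q$. Locally in $q$ we now get
  $|z_q|^2+\nu_q$ from a fixed K\"ahler potential, by removing the
  pluriharmonic terms of its cubic Taylor polynomial in $z_q$. The conditions
  on $\nu_q$ are also convex, so we can patch and average again.
\end{proof}

In particular $T$ acts linearly in the chart $z=z_q$ when $q\in N$. Fix a smooth
function $\chi$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Let
$r_\epsilon=\epsilon^{(m-1)/m}$, and define
\[ \sigma_q=-\chi\Big(\frac{|z|}{3r_\epsilon}\Big)\nu_q,\qquad
   \phi_q=\sigma_q+\chi\Big(\frac{|z|}{r_\epsilon}\Big)\,
   \epsilon^2\psi\Big(\frac{|z|^2}{\epsilon^2}\Big), \]
extended by zero. The potential $\sigma_q$ makes $\omega$ flat on
$\{|z|\leqslant3r_\epsilon\}$, and $\phi_q$ then inserts the Burns-Simanca
metric in the flat region. We have $\omega_{\phi_q}=\omega$ outside
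$\{|z|\leqslant6r_\epsilon\}$, and $\omega_{\phi_q}=\epsilon^2\eta$ on
$\{|z|\leqslant r_\epsilon\}$ in the coordinate $z/\epsilon$. On the part of
the chart where $|z|\geqslant\epsilon$,
\begin{equation}\label{eq:neck}
  \omega_{\phi_q}=\ddbar(|z|^2+b),\qquad
  |z|^k|\nabla^kb|\leqslant C_k\big(|z|^4+\epsilon^{2m-2}|z|^{4-2m}\big).
\end{equation}
The two terms on the right are equal at $|z|=r_\epsilon$. It follows that
$\phi_q\in\mathcal{H}_q$ for small $\epsilon$, and that $\s(\omega_{\phi_q})$
is uniformly bounded. Similarly $\omega_{\sigma_q}$ is K\"ahler.

\subsection{The extremal metric equation}\label{sec:equation}
Theorem~\ref{thm:main} will follow from the next two results. The first solves
the equation up to an obstruction in $\hb$, and is proved in
Section~\ref{sec:nonlinear}.

\begin{thm}\label{thm:gluing}
  For sufficiently small $\epsilon$ and all $q\in N$ there are
  $\Phi_q\in\mathcal{H}_q$ and $f_q\in\hb$ such that
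  \begin{equation}\label{eq:main}
    S(\Phi_q)=f_q\,\omega^m,\qquad
    \int_M\Phi_q\,h\,\omega^m=0\ \text{ for all }h\in\hb.
  \end{equation}
  They have the following properties.
  \begin{enumerate}
  \item $\Vert\Phi_q\Vert_{L^1(\omega^m)}\to0$ as $\epsilon\to0$, uniformly
    in $q$.
  \item $k^*\Phi_{kq}=\Phi_q$ for $k\in H$, and $g\mapsto\Phi_{gp}^g-\phi_p$ is
    a smooth map from $H^c$ to $C^{4,\alpha}(\Bl_pM)$.
  \item $|\M(\Phi_{gp}^g)-\M(\phi_{gp}^g)|\leqslant C_\epsilon$ for all
    $g\in H^c$.
  \end{enumerate}
\end{thm}

Using the same fixed measure $\omega^m$ in both parts of \eqref{eq:main} will
save us from estimating the derivative of $\Phi_q$ in $q$. The second result
concerns only the explicit potentials $\phi_q$, and is proved in
Section~\ref{sec:energy}.

\begin{prop}\label{prop:energy}
  There are $A_\epsilon,\beta_\epsilon>0$, with $\beta_\epsilon\to0$ as
  $\epsilon\to0$ and $A_\epsilon\beta_\epsilon=(2\pi)^m(m-2)\epsilon^{2m}$,
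  such that for $g=e^{ih}$ with $h\in\mathfrak{k}$ we have
  \[ \big|\M(\phi_{gp}^g)-A_\epsilon\Psi_{\beta_\epsilon}(g)\big|
     \leqslant C\epsilon^{2m+2}|h|+C_\epsilon. \]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Consider the smooth function $\mathcal{E}(g)=\M(\Phi_{gp}^g)$ on $H^c$. By
  property (2) and the $T^c$-invariance of $\M$ it descends to $Y$. Every
  point of $Y$ has the form $[e^{ih}]$ with $h\in\mathfrak{k}$ and
  $|h|=\mathbf{d}$. Hence property (3) and Propositions~\ref{prop:growth}
  and~\ref{prop:energy} give
  \[ \mathcal{E}\geqslant
     \big(c_0(2\pi)^m(m-2)\epsilon^{2m}-C\epsilon^{2m+2}\big)\,\mathbf{d}
     -C_\epsilon. \]
  For small $\epsilon$ the coefficient of $\mathbf{d}$ is positive, so
  $\mathcal{E}$ attains its minimum at some $g\in H^c$. Put $q=gp$ and
  $f=f_q$. We will show that $f=0$.

  We have $S(\Phi_q^g)=g^*(f\omega^m)$ by \eqref{eq:natural}, so taking $h=1$
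  in \eqref{eq:FM} shows that $f\in\mathfrak{h}$. Let $g_t=e^{itf}g$, and let
  $v$ be the derivative of $\Phi_{g_tp}^{g_t}$ at $t=0$. Since $g$ is a minimum,
  \[ 0=\frac{d}{dt}\Big|_{t=0}\mathcal{E}(g_t)=\int_Mv\,g^*(f\omega^m). \]
  On the other hand, the second part of \eqref{eq:main} says that
  \[ \int_M\big(\Phi_{g_tp}^{g_t}-\tau_{g_t}\big)\,g_t^*(f\omega^m)=0
     \qquad\text{for all }t. \]
  Property (2) allows us to differentiate this at $t=0$. The term involving
  $v$ drops out. Using \eqref{eq:taudot} and
  $\mathcal{L}_{V_f}(f\omega^m)=\frac12\Delta(f^2)\,\omega^m$, we are left with
  \[ \int_Mf^2\,\omega^m=\frac12\int_M\Phi_q\,\Delta(f^2)\,\omega^m
     \leqslant C\Vert\Phi_q\Vert_{L^1}\int_Mf^2\,\omega^m, \]
  where the inequality holds because $\mathfrak{h}$ is finite dimensional. By
  property (1) we get $f=0$ once $\epsilon$ is small. Thus $S(\Phi_q^g)=0$, and
  $\Phi_q^g$ defines an extremal metric on $\Bl_pM$.
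\end{proof}

\subsection{Weighted spaces on $\Bl_qM$}
Let $r=\epsilon+\mathrm{dist}_\omega(q,\cdot)$, viewed as a function on
$\Bl_qM$. For $P\in\Bl_qM$ let $B_P$ be the ball of a small fixed radius
around $P$ for the rescaled metric $\hat\omega=r(P)^{-2}\omega_{\phi_q}$. By
\eqref{eq:neck} and the description preceding it, these balls have uniformly
bounded geometry, and $r$ is comparable to $r(P)$ on $B_P$. Fix
$\alpha\in(0,1)$ and define
\[ \Vert u\Vert_{C^{k,\alpha}_\gamma}
   =\sup_Pr(P)^{-\gamma}\Vert u\Vert_{C^{k,\alpha}(B_P,\hat\omega)}. \]
We only consider $T$-invariant functions. Since $m>2$, we can fix a number $a$
with
\[ m-2<a<2m-4. \]
Note that $\Vert u\Vert_{L^1(\omega^m)}\leqslant C\Vert u\Vert_{C^{0,\alpha}_{-a}}$.

\begin{lem}\label{lem:error}
  We have $|\xi-\s|=O(r_\epsilon^{2m})$ in $\tb$, and
  \[ \big\Vert S(\phi_q)/\omega_{\phi_q}^m\big\Vert_{C^{0,\alpha}_{-a-4}}
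     +\Vert\phi_q\Vert_{L^1(\omega^m)}=O(r_\epsilon^{a+4})=o(\epsilon^{a+2}). \]
\end{lem}
\begin{proof}
  For $h\in\tb$ the field $V_h$ is linear in the chart $z$, so it is unchanged
  by rescaling $z$. From the formula for $\phi_q$ we see that $V_h$ and
  $h_{\phi_q}$ are bounded by $C_k|h|$ in $C^k(B_P,\hat\omega)$. Likewise
  $\omega^m/\omega_{\phi_q}^m$ is bounded in $C^{0,\alpha}_0$, and so is
  $\s(\omega_{\phi_q})$ by \eqref{eq:neck} and the scalar flatness of $\eta$.

  The function $\phi_q$ is supported in $U=\{|z|\leqslant6r_\epsilon\}$, which
  has volume $O(r_\epsilon^{2m})$ for both $\omega$ and $\omega_{\phi_q}$. So
  \eqref{eq:FM} with $\phi=\phi_p$ gives
  $|\langle h,\xi-\s\rangle|\leqslant Cr_\epsilon^{2m}|h|(1+|\xi|)$, and the
  first claim follows by taking $h=\xi-\s$.

  The function $\xi_{\phi_q}-\s(\omega_{\phi_q})$ is therefore bounded in
  $C^{0,\alpha}_0$, and it equals $\xi-\s$ outside $U$. As
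  $r\leqslant Cr_\epsilon$ on $U$ and $a+4<2m$, its norm in
  $C^{0,\alpha}_{-a-4}$ is $O(r_\epsilon^{a+4})$. Also
  $|\phi_q|\leqslant C(|z|^4+\epsilon^{2m-2}|z|^{4-2m})$ on $U$, so
  $\Vert\phi_q\Vert_{L^1}=O(r_\epsilon^{2m+4})$. Finally
  $r_\epsilon^{a+4}=\epsilon^{a+2+(2m-4-a)/m}$.
\end{proof}

\subsection{The linearized operator}
The linearization of $u\mapsto S(\phi_q+u)/\omega_{\phi_q}^m$ at $u=0$ is
\[ Lu=\Delta^2u+\mathrm{Ric}^{j\bar k}u_{j\bar k}+V_\xi u
   +\big(\xi_{\phi_q}-\s(\omega_{\phi_q})\big)\Delta u, \]
where the Laplacian and the Ricci curvature are those of $\omega_{\phi_q}$.
Recall (see \cite[Chapter 4]{Sze14}) that for any K\"ahler metric
\begin{equation}\label{eq:Lich}
  \D^*\D u=\Delta^2u+\mathrm{Ric}^{j\bar k}u_{j\bar k}
  +\omega^{j\bar k}\s_ju_{\bar k}.
\end{equation}
Let $\Pi:L^1(\omega^m)\to\hb$ be the extension of the orthogonal projection.
We prove the following estimate by the usual rescaling argument, as in
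Biquard-Rollin~\cite{BR15} and \cite[Chapter 8]{Sze14}.

\begin{prop}\label{prop:inverse}
  For sufficiently small $\epsilon$ the operator
  \[ \begin{aligned}
     \mathcal{G}:C^{4,\alpha}_{-a}\times\hb&\to C^{0,\alpha}_{-a-4}\times\hb\\
     (u,f)&\mapsto\big(Lu-f\,\omega^m/\omega_{\phi_q}^m,\ \Pi u\big)
     \end{aligned} \]
  is invertible, and $\Vert\mathcal{G}^{-1}\Vert\leqslant C$.
\end{prop}
\begin{proof}
  The operator is a compact perturbation of $(\Delta^2+1)\oplus\mathrm{id}$, so
  it has index zero, and it is enough to bound it from below. If this fails,
  there are $\epsilon_n\to0$, $q_n\to q$ and pairs $(u_n,f_n)$ of norm $1$ with
  $\mathcal{G}(u_n,f_n)\to0$. We pass to subsequences freely.

  First, $f_n\to f$ and $u_n\to u$ in $C^4_{loc}(M\setminus\{q\})$, with
  $|u|\leqslant C\,\mathrm{dist}(q,\cdot)^{-a}$. Since $\xi\to\s$ and $u$ is
  $T$-invariant, \eqref{eq:Lich} shows that $\D^*\D u=f$ away from $q$. This
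  equation holds on $M$ in the sense of distributions, because cutting off a
  test function at distance $t$ from $q$ produces an error $O(t^{2m-4-a})$. So
  $u$ is smooth. Pairing with $f$ gives $f=0$, and then $\D u=0$. Being
  $T$-invariant, $u$ lies in $\hb$. The $u_n$ are uniformly integrable, so
  $u=\Pi u=\lim\Pi u_n=0$.

  We now know that $Lu_n\to0$ in $C^{0,\alpha}_{-a-4}$, while
  $\Vert u_n\Vert_{C^{4,\alpha}_{-a}}\to1$. By the Schauder estimates for the
  operators $r(P)^4L$ on the balls $B_P$, there are points $P_n$ such that
  $r_n^a|u_n(P_n)|\geqslant c>0$, where $r_n=r(P_n)$. As $u=0$, we must have
  $r_n\to0$. There are two cases.
  \begin{itemize}
  \item Suppose that $r_n/\epsilon_n\to\infty$. By \eqref{eq:neck}, in the
    coordinate $w=z/r_n$ the functions $r_n^au_n$ converge to a nonzero
    solution of the Euclidean equation $\Delta^2v=0$ on
    $\mathbf{C}^m\setminus\{0\}$, with $|v|\leqslant C|w|^{-a}$. The
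    singularity is removable as before, and Liouville's theorem gives $v=0$.
  \item Suppose that $r_n/\epsilon_n$ is bounded. In the coordinate
    $w=z/\epsilon_n$ the functions $\epsilon_n^au_n$ converge to a nonzero
    solution of $\D^*\D v=0$ on $(\Bl_0\mathbf{C}^m,\eta)$, with
    $\nabla^kv=O(|w|^{-a-k})$ for $k\leqslant4$. Integrating by parts on
    $\{|w|\leqslant t\}$ produces boundary terms of order $t^{2m-4-2a}$, which
    tend to zero as $t\to\infty$. So $\D v=0$. The components of
    $\nabla^{1,0}v$ are then holomorphic functions on
    $\mathbf{C}^m\setminus\{0\}$ tending to zero at infinity, and they vanish by
    the theorems of Hartogs and Liouville. Hence $v$ is constant, and so $v=0$.
  \end{itemize}
  In both cases we have a contradiction.
\end{proof}

\subsection{Solving the non-linear equation}\label{sec:nonlinear}
\begin{proof}[Proof of Theorem~\ref{thm:gluing}]
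  Writing $\Phi_q=\phi_q+u$, we need a zero of the map
  \[ \mathcal{F}(u,f)=\left(\frac{S(\phi_q+u)-f\omega^m}{\omega_{\phi_q}^m},\
     \Pi(\phi_q+u)\right), \]
  whose derivative at the origin is $\mathcal{G}$. On $B_P$, in terms of
  $\hat u=r(P)^{-2}u$, we have
  \[ r(P)^2\frac{S(\phi_q+u)}{\omega_{\phi_q}^m}
     =\Big(r(P)^2\xi_{\phi_q}+r(P)^4V_\xi\hat u-\s(\hat\omega+\ddbar\hat u)\Big)
     \frac{(\hat\omega+\ddbar\hat u)^m}{\hat\omega^m}. \]
  As a function of $\hat u$, this is a smooth map from a ball of fixed radius in
  $C^{4,\alpha}(B_P)$ to $C^{0,\alpha}(B_P)$, with uniformly bounded first and
  second derivatives. Since $r\geqslant\epsilon$, the norm of $\hat u$ is at
  most $\epsilon^{-a-2}\Vert u\Vert_{C^{4,\alpha}_{-a}}$. As long as this is
  small, $\omega_{\phi_q+u}$ is positive and
  \[ \Vert D\mathcal{F}_{(u,f)}-\mathcal{G}\Vert
     \leqslant C\epsilon^{-a-2}\Vert u\Vert_{C^{4,\alpha}_{-a}}. \]
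  By Proposition~\ref{prop:inverse} there is thus a $c_1>0$ such that on the
  closed ball of radius $c_1\epsilon^{a+2}$ the derivative of
  $\mathrm{id}-\mathcal{G}^{-1}\mathcal{F}$ has norm at most $1/2$.
  Lemma~\ref{lem:error} says that $\Vert\mathcal{F}(0,0)\Vert=o(\epsilon^{a+2})$.
  By the contraction mapping principle $\mathcal{F}$ has a unique zero
  $(u_q,f_q)$ in this ball. It has norm $o(\epsilon^{a+2})$, and
  $D\mathcal{F}$ is invertible there. Elliptic regularity shows that $u_q$ is
  smooth. This proves \eqref{eq:main} and property (1), and uniqueness gives
  the $H$-equivariance.

  For the rest of (2), fix $\epsilon$ and use $g$ to pull back the problem from
  $\Bl_{gp}M$ to the fixed manifold $\Bl_pM$. The equations for $v=g^*u$ are
  \[ S(\phi_{gp}^g+v)=g^*(f\omega^m),\qquad
     \int_M(\phi_{gp}^g+v-\tau_g)\,g^*(h\omega^m)=0\ \text{ for }h\in\hb. \]
  They depend smoothly on $g$, since $\phi_{gp}^g-\phi_p$ is smooth on
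  $H^c\times\Bl_pM$ by Lemma~\ref{lem:charts}. Near any given $g$, the implicit
  function theorem extends our solution to a smooth family of solutions. These
  remain in the balls where uniqueness holds, so they are the ones constructed
  above.

  Finally, if $q=gp$, then \eqref{eq:natural} gives
  \[ \M(\Phi_q^g)-\M(\phi_q^g)=\int_0^1\!\int_{\Bl_qM}u_q\,S(\phi_q+tu_q)\,dt. \]
  We have $|u_q|\leqslant C\epsilon^{-a}$ and
  $|S(\phi_q+tu_q)|\leqslant C\epsilon^{-a-4}\omega_{\phi_q}^m$, and the total
  volume does not depend on $q$. This proves (3).
\end{proof}

\section{The K-energy of blowups}\label{sec:energy}
It remains to prove Proposition~\ref{prop:energy}. Fix $h\in\mathfrak{k}$, let
$g_t=e^{ith}$ and $q_t=g_tp$, and consider the paths of potentials
\[ \phi(t)=\tau_{g_t}+g_t^*\phi_{q_t}\ \text{ on }\Bl_pM,\qquad
   \sigma(t)=\tau_{g_t}+g_t^*\sigma_{q_t}\ \text{ on }M. \]
They differ only in a ball where both metrics are rotationally symmetric, so we
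can compare their energies directly. The coefficients that we find are the same
as those in the formula of \cite[Section 4.2]{Sze15} for the Futaki invariant of
a blowup, but here $V_h$ need not vanish at $q_t$.

\begin{lem}\label{lem:local}
  Uniformly in $t$ we have
  \[ \begin{aligned}
     \frac{1}{(2\pi)^m}\frac{d}{dt}\big[\M(\phi(t))-\M_0(\sigma(t))\big]
     &=\big(m(m-1)\epsilon^{2m-2}-\xi(p)\epsilon^{2m}\big)h(q_t)\\
     &\qquad+(m-2)\epsilon^{2m}\Delta h(q_t)+O(\epsilon^{2m+2}|h|).
     \end{aligned} \]
\end{lem}
\begin{proof}
  Using a smooth family of unitary frames at $q_t$, regard $z=z_{q_t}\circ g_t$
  as a $t$-dependent chart centered at $p$ with values in $\mathbf{C}^m$. Let
  $x=|z|^2$. On $B=\{|z|<3r_\epsilon\}$ we have
  \[ \omega_\sigma=\ddbar x,\qquad \phi=\sigma+F(x)-x,\qquad
     \omega_\phi=\ddbar F(x), \]
  where $F(x)=x+\chi(\sqrt{x}/r_\epsilon)\epsilon^2\psi(x/\epsilon^2)$ does not
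  depend on $t$. Outside $\{|z|\leqslant2r_\epsilon\}$ we have $\phi=\sigma$, so
  the derivative of $\M(\phi)-\M_0(\sigma)$ is
  \begin{equation}\label{eq:terms}
    -\int_B\dot\phi\,\s(\omega_\phi)\,\omega_\phi^m
    +\left(\int_B\dot\phi\,\xi_\phi\,\omega_\phi^m
    -\int_B\dot\sigma\,\xi_\sigma\,\omega_\sigma^m\right).
  \end{equation}

  Fix $t$ and write $q=q_t$. Since $T$ acts by unitary maps in the chart $z$, the
  function $Q=V_\xi x$ is a Hermitian form in $z$, with coefficients bounded by
  Lemma~\ref{lem:error}, and
  \[ \xi_\sigma=\xi(p)+Q(z),\qquad \xi_\phi=\xi(p)+F'(x)Q(z). \]
  Everything in \eqref{eq:terms} other than $\dot\phi$ and $\dot\sigma$ is thus
  invariant under multiplying $z$ by unit complex numbers, and we may replace
  $\dot\phi,\dot\sigma$ by their averages over this circle action.

  The function $\dot\sigma-\dot x$ is pluriharmonic, so its average is its value
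  at $p$. The average of $\dot x=2\,\mathrm{Re}\sum_j\dot z_j\bar z_j$ is a
  Hermitian form $R(z)$, because $\dot z$ is holomorphic and only its linear part
  contributes. Now $g_t^*\sigma_{q_t}$ vanishes to fourth order at $p$ for every
  $t$, so \eqref{eq:taudot} shows that $\dot\sigma$ and $g_t^*h$ have the same
  $2$-jet at $p$. Hence $\dot\sigma(p)=h(q)$, and $R$ is the complex Hessian of
  $h$ at $q$. Since $\dot\phi=\dot\sigma-\dot x+F'(x)\dot x$, the averages of
  $\dot\sigma$ and $\dot\phi$ are
  \[ h(q)+R(z)\qquad\text{and}\qquad h(q)+F'(x)R(z). \]

  We use the notation of Section~\ref{sec:BS}. The substitution
  $\zeta=F'(x)^{1/2}z$ maps $B\setminus\{p\}$ onto
  $\{\epsilon<|\zeta|<3r_\epsilon\}$, and it turns the first integrand in the
  bracket in \eqref{eq:terms} into the second. The bracket therefore equals
  \[ \begin{aligned}
     &-\int_{|\zeta|<\epsilon}\big(h(q)+R(\zeta)\big)\big(\xi(p)+Q(\zeta)\big)
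     (\ddbar|\zeta|^2)^m\\
     &\qquad=-(2\pi)^m\epsilon^{2m}\xi(p)h(q)+O(\epsilon^{2m+2}|h|).
     \end{aligned} \]
  For the remaining term, the mean of $F'(x)R(z)$ over a sphere is
  $y\Delta h(q)/m$. By \eqref{eq:radial} this term is
  \[ -(2\pi)^m\int_{\epsilon^2}^{9r_\epsilon^2}
     \big(mh(q)+y\Delta h(q)\big)\,\Theta''(y)\,dy. \]
  Near the upper limit the metric is flat, so $\Theta=0$. Near the lower limit it
  is $\epsilon^2\eta$, so $\Theta=(m-1)\epsilon^{2m-2}y-(m-2)\epsilon^{2m}$. Since
  $y\Theta''=(y\Theta'-\Theta)'$, we obtain exactly
  \[ (2\pi)^m\big(m(m-1)\epsilon^{2m-2}h(q)+(m-2)\epsilon^{2m}\Delta h(q)\big). \]
  Adding the two contributions gives the result.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:energy}]
  We first check that $\M_0(\sigma(t))$ is bounded independently of $t$ and $h$.
  As $\mathfrak{k}$ is orthogonal to $\tb$, equations \eqref{eq:natural} and
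  \eqref{eq:taudot} give
  \[ \frac{d}{dt}\M_0(\tau_{g_t})=\int_Mh\,(\xi-\s)\,\omega^m=0. \]
  Moreover
  \[ \M_0(\sigma(t))-\M_0(\tau_{g_t})
     =\int_0^1\!\int_M\sigma_{q_t}\,S(t'\sigma_{q_t})\,dt' \]
  is a continuous function of the point $q_t$ in the compact set $N$. So
  $|\M_0(\sigma(t))|\leqslant C_\epsilon$. Now set
  \[ A_\epsilon=(2\pi)^m\epsilon^{2m-2}\big(m(m-1)-\epsilon^2\xi(p)\big),\qquad
     \beta_\epsilon=\frac{(m-2)\epsilon^2}{m(m-1)-\epsilon^2\xi(p)}. \]
  These have the required properties for small $\epsilon$, because $\xi$ is
  bounded and $m>2$. In view of \eqref{eq:KN}, Lemma~\ref{lem:local} says that
  \[ \frac{d}{dt}\big[\M(\phi(t))-\M_0(\sigma(t))
     -A_\epsilon\Psi_{\beta_\epsilon}(g_t)\big]=O(\epsilon^{2m+2}|h|), \]
  and we conclude by integrating over $t\in[0,1]$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AM06} A.~Ambrosetti and A.~Malchiodi,
  \emph{Perturbation methods and semilinear elliptic problems on $\mathbf{R}^n$},
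  Progr. Math. 240, Birkh\"auser, 2006.
\bibitem{AP06} C.~Arezzo and F.~Pacard,
  Blowing up and desingularizing constant scalar curvature K\"ahler manifolds,
  \emph{Acta Math.} 196 (2006), 179--228.
\bibitem{AP09} C.~Arezzo and F.~Pacard,
  Blowing up K\"ahler manifolds with constant scalar curvature II,
  \emph{Ann. of Math.} 170 (2009), 685--738.
\bibitem{APS11} C.~Arezzo, F.~Pacard and M.~Singer,
  Extremal metrics on blowups, \emph{Duke Math. J.} 157 (2011), 1--51.
\bibitem{BR15} O.~Biquard and Y.~Rollin,
  Smoothing singular extremal K\"ahler surfaces and minimal Lagrangians,
  arXiv:1211.6957.
\bibitem{BJT24} S.~Boucksom, M.~Jonsson and A.~Trusiani,
  Weighted extremal K\"ahler metrics on resolutions of singularities,
  arXiv:2412.06096.
\bibitem{Cal82} E.~Calabi, Extremal K\"ahler metrics, in
  \emph{Seminar on Differential Geometry}, Ann. of Math. Stud. 102,
  Princeton Univ. Press, 1982, 259--290.
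\bibitem{DS21} R.~Dervan and L.~M.~Sektnan,
  Extremal K\"ahler metrics on blowups, arXiv:2110.13579.
\bibitem{FM95} A.~Futaki and T.~Mabuchi,
  Bilinear forms and extremal K\"ahler vector fields associated with K\"ahler
  classes, \emph{Math. Ann.} 301 (1995), 199--210.
\bibitem{GRS21} V.~Georgoulas, J.~W.~Robbin and D.~A.~Salamon,
  \emph{The moment-weight inequality and the Hilbert-Mumford criterion},
  Lecture Notes in Math. 2297, Springer, 2021.
\bibitem{Guan99} D.~Guan,
  On modified Mabuchi functional and Mabuchi moduli space of K\"ahler metrics on
  toric bundles, \emph{Math. Res. Lett.} 6 (1999), 547--555.
\bibitem{HS02} A.~Hwang and M.~Singer,
  A momentum construction for circle-invariant K\"ahler metrics,
  \emph{Trans. Amer. Math. Soc.} 354 (2002), 2285--2325.
\bibitem{Kir84} F.~Kirwan,
  \emph{Cohomology of quotients in symplectic and algebraic geometry},
  Princeton Univ. Press, 1984.
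\bibitem{Mab86} T.~Mabuchi, K-energy maps integrating Futaki invariants,
  \emph{Tohoku Math. J.} 38 (1986), 575--593.
\bibitem{Mab01} T.~Mabuchi,
  Vector field energies and critical metrics on K\"ahler manifolds,
  \emph{Nagoya Math. J.} 162 (2001), 41--63.
\bibitem{Sim91} S.~R.~Simanca,
  K\"ahler metrics of constant scalar curvature on bundles over
  $\mathbf{CP}^{n-1}$, \emph{Math. Ann.} 291 (1991), 239--246.
\bibitem{Sze07} G.~Sz\'ekelyhidi, Extremal metrics and K-stability,
  \emph{Bull. Lond. Math. Soc.} 39 (2007), 76--84.
\bibitem{Sze12} G.~Sz\'ekelyhidi, On blowing up extremal K\"ahler manifolds,
  \emph{Duke Math. J.} 161 (2012), 1411--1453.
\bibitem{Sze14} G.~Sz\'ekelyhidi,
  \emph{An introduction to extremal K\"ahler metrics},
  Grad. Stud. Math. 152, Amer. Math. Soc., 2014.
\bibitem{Sze15} G.~Sz\'ekelyhidi, Blowing up extremal K\"ahler manifolds II,
  \emph{Invent. Math.} 200 (2015), 925--977; arXiv:1302.0760.
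\bibitem{Tian97} G.~Tian, K\"ahler-Einstein metrics with positive scalar
  curvature, \emph{Invent. Math.} 130 (1997), 1--37.
\end{thebibliography}

\end{document}
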